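# The exact success probability of complex PhaseMax

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a closed formula for the probability that PhaseMax recovers a vector in $\mathbb C^n$ from $m$ random phaseless measurements. It holds for every $m$, every $n\ge2$ and every angle $\theta<\pi/2$ between the signal and the anchor. The expected number of measurements needed is exactly $(4n-2)/\cos^2\theta-1$. We deduce the Gaussian profile of the phase transition, finite-sample bounds on both sides of it, and the exact error exponents. These results replace the main bound of Goldstein and Studer, which we show is false for $\theta\ge\pi/4$. We also prove a guarantee for data-dependent anchors whose threshold is within a factor $(1+\sin\theta)^2$ of optimal.

## 1. The problem and previous results

Fix $n\ge2$, a nonzero signal $x^0\in\mathbb C^n$ and a nonzero anchor $\hat x\in\mathbb C^n$. Let $a_1,a_2,\dots$ be independent and uniform on the unit sphere of $\mathbb C^n$. With $\langle a,x\rangle=a^*x$, PhaseMax [1, 2] is the convex program

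$$
\text{maximize }\ \operatorname{Re}\langle \hat x,x\rangle\quad\text{subject to}\quad |\langle a_i,x\rangle|\le|\langle a_i,x^0\rangle|,\quad 1\le i\le m .
$$

It *succeeds* if it has a unique maximizer and this maximizer is $x^0$ up to a global phase. Rescaling the $a_i$ does not change the program, so they may equally be standard complex Gaussian vectors.

Define $\theta$ by $\cos\theta=|\langle \hat x,x^0\rangle|/(|\hat x|\,|x^0|)$ and assume $\theta<\pi/2$. Let $p=p(m,n,\theta)$ be the success probability. Throughout,

$$c=\cos\theta,\qquad s=\sin\theta,\qquad t=\tan\theta,\qquad q=\cos^2\theta .$$

The best previous results known to me are the following.

* **Finite samples.** The main theorem of Goldstein and Studer [1, Theorem 1] asserts that, with $\alpha=1-2\theta/\pi$,
$$p\ \ge\ 1-\exp\!\Big(-\frac{(\alpha m-4n)^2}{2m}\Big)\qquad\text{whenever }\alpha m>4n. \tag{GS}$$

* **First-order asymptotics.** Dhifallah, Thrampoulidis and Lu [4] found the threshold for real signals. Salehi, Abbasi and Hassibi [5] found the complex threshold $m/n=4/\cos^2\theta$. Their result concerns vanishing reconstruction error as $n\to\infty$ with $\theta$ and $m/n$ fixed, and their paper outlines a proof by Gaussian comparison. It gives no finite-sample probability, transition width or error exponent.

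* **Data-dependent anchors.** Bahmani and Romberg [2] allow the anchor to depend on the measurements; see also Hand and Voroninski [3] for real signals. In the noiseless Gaussian case, the proof in [2] requires $m>32\,p_0^{-2}\log(8e/p_0^2)\,n$, where $p_0=(1-s)/2$.

## 2. New results

Write $(\nu)_j=\nu(\nu+1)\cdots(\nu+j-1)$. We write $J\sim\mathrm{NB}(\nu,q)$ for the negative binomial law

$$\mathbb P(J=j)=\frac{(\nu)_j}{j!}\,q^\nu(1-q)^j,\qquad j=0,1,\dots$$

**Theorem 1 (exact formula).** *For all $m\ge1$, $n\ge2$ and $\theta\in[0,\pi/2)$,*

$$
\boxed{\;p(m,n,\theta)=\frac{\cos^{2n-1}\theta}{2^{m-1}}\sum_{j\ge0}\frac{(n-\frac12)_j}{j!}\,\sin^{2j}\theta\sum_{k=2n-2+2j}^{m-1}\binom{m-1}{k}.\;}
$$

*Empty sums are zero, so only finitely many terms occur. Equivalently, $p=\mathbb P(K\ge 2n-2+2J)$, where $K\sim\mathrm{Bin}(m-1,\frac12)$ and $J\sim\mathrm{NB}(n-\frac12,q)$ are independent.*

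Adding a measurement preserves success. Let $M$ be the first $m$ at which PhaseMax succeeds, so that $p=\mathbb P(M\le m)$. Let $\Phi$ be the standard normal distribution function.

**Theorem 2 (sample size and transition profile).** *We have*

$$\mathbb EM=\frac{4n-2}{\cos^2\theta}-1,\qquad \operatorname{Var}M=\frac{(4n-2)(1+3\sin^2\theta)}{\cos^4\theta}-2 .$$

*There is an absolute constant $C_0$ such that, for all $m,n,\theta$,*

$$\left|\,p(m,n,\theta)-\Phi\!\left(\frac{m\cos^2\theta-4n}{2\sqrt{n(1+3\sin^2\theta)}}\right)\right|\le\frac{C_0}{\sqrt n}.$$

**Theorem 3 (tail bounds and exponents).**

*(a) If $mq\ge4n-2$, then*
$$p\ \ge\ 1-\exp\!\Big(-\frac{(mq-4n+2)^2}{2mq\,(1+3s)}\Big).$$

*(b) If $(m+1)q\le4n-2$, then*
$$p\ \le\ \exp\!\Big(-\frac{(4n-2-(m+1)q)^2}{32n}\Big).$$

*(c) Fix $\theta$, and let $m\to\infty$ with $n/m\to x\in(0,\frac12)$. Put*
$$\omega=\frac{x+\sqrt{x^2+(1-2x)s^2}}{1-2x},\qquad I(x)=x\log\frac{\omega^2-s^2}{q}-\log\frac{1+\omega}2 .$$
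*If $x<q/4$, then $\frac1m\log(1-p)\to-I(x)$. If $x>q/4$, then $\frac1m\log p\to-I(x)$.*

Part (a) has the form of (GS), but with the true threshold. For $0<\theta<\pi/4$ this threshold is smaller than $4n/\alpha$. For larger angles, (GS) has to be corrected.

**Corollary 4.**

*(a) For every $\theta\in[\pi/4,\pi/2)$ there are $m,n$ for which (GS) is false. For example, at $\theta=\pi/3$, $n=1000$, $m=14000$, it asserts $p>1-2\cdot10^{-7}$, whereas $p<5\cdot10^{-4}$.*

*(b) Let the anchor be uniform on the complex sphere and independent of the measurements. If $n\to\infty$ and $m/n^2\to\kappa\in(0,\infty)$, then the success probability tends to $e^{-4/\kappa}$.*

For $\theta>\pi/4$, the conflict with (GS) is already implicit in the threshold of [5], although that paper quotes the condition from (GS) as sufficient. Section 3 locates the error. Part (b) shows that a random complex anchor needs order $n^2$ measurements, rather than the order $n^{3/2}$ claimed in [1].

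**Theorem 5 (all anchors at once).** *Fix $x^0$ and $\theta<\pi/2$, and let $\rho=(1-s)/(1+s)$. If $\rho m\ge4n$, then with probability at least*
$$1-2\exp\!\Big(-\tfrac18\big(\sqrt{\rho m}-2\sqrt n\big)^2\Big),$$
*PhaseMax succeeds simultaneously for all anchors at angle at most $\theta$ from $x^0$.*

The threshold here is $4n(1+s)^2/q$. It is within a factor $(1+s)^2<4$ of what a single anchor requires. For weak anchors it improves the order $nq^{-2}\log(1/q)$ of [2] to the optimal order $n/q$. At $\theta=\pi/6$ it is $12n$, compared with about $3000n$ from [2]. Unlike [2], we treat only noiseless, rotationally invariant measurements.

**Method and credit.** We reduce success to the event that a random polytope contains a fixed point. When this point is the centre of symmetry, the answer is Wendel's formula [6]. For other points we use the conic Crofton formula, as Kabluchko and Zaporozhets [7] did for Gaussian polytopes. Conditioning on one distinguished coordinate before applying integral geometry is an idea used for linear separability in [8, 9]. The new ingredient is Lemma 9, which evaluates all the required expected cone angles in closed form. Theorem 5 uses Gordon's inequality, in the spirit of the analysis of the real feasible set in [4].

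## 3. Reduction to a random polytope

Let $\chi_k$ denote the law of the length of a standard Gaussian vector in $\mathbb R^k$, or a variable with that law. Inequalities between vectors are coordinatewise.

By unitary invariance and scaling, take $x^0=e_1$. Multiplying $\hat x$ by a nonzero complex number only changes the global phase of the maximizers. So we may take $\hat x=(1,u)$, where $u\in\mathbb C^{n-1}$ and $|u|=t$. Identify $\mathbb C^{n-1}$ with $\mathbb R^d$, where $d=2n-2$, with scalar product $u\cdot w=\operatorname{Re}\langle u,w\rangle$.

Let the real and imaginary parts of the entries of $a_i$ be independent standard normals. Multiply $a_i$ by the unimodular number that makes its first entry positive. This leaves the program unchanged and gives

$$a_i=(r_i,g_i),\qquad r_i\sim\chi_2,\qquad g_i\sim N(0,I_d),$$

with all these variables independent.

This is where the proof of (GS) fails. It takes the phase-aligned unit vectors to be uniform on a half-sphere of $\mathbb R^{2n-1}$, which would correspond to $r_i\sim\chi_1$. Their density on the half-sphere is in fact proportional to the first coordinate.

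Put $X_i=g_i/r_i$ and $P=\operatorname{conv}(X_1,\dots,X_m)$. The $X_i$ have density proportional to $(1+|x|^2)^{-(d+2)/2}$.

**Lemma 6.** *If $u\in\operatorname{int}P$, then PhaseMax succeeds. If $u\notin P$, then no unimodular multiple of $x^0$ is a maximizer. For fixed $u$, one of these two cases holds almost surely.*

*Proof.* Write $x=(1+\zeta,w)$. The constraints are $|1+\zeta+\langle X_i,w\rangle|\le1$, and the objective is $1+\operatorname{Re}\zeta+u\cdot w$.

Let $u\in\operatorname{int}P$, and let $x$ be feasible with objective at least $1$. Then
$$\operatorname{Re}\zeta+X_i\cdot w\le0\le\operatorname{Re}\zeta+u\cdot w\qquad\text{for all }i.$$
Hence $(X_i-u)\cdot w\le0$ for all $i$, which forces $w=0$. Now $\operatorname{Re}\zeta\ge0$ and $|1+\zeta|\le1$ give $\zeta=0$.

If $u\notin P$, strict separation gives $w$ and a real $\zeta$ with $\zeta+X_i\cdot w<0<\zeta+u\cdot w$ for all $i$. For small $\varepsilon>0$, the point $e_1+\varepsilon(\zeta,w)$ is feasible and has objective greater than $1$. Every unimodular multiple of $e_1$ has objective at most $1$.

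Finally, suppose $u\in P\setminus\operatorname{int}P$. By Carathéodory's theorem in a supporting hyperplane, $u$ is a convex combination of at most $d$ of the $X_i$. The corresponding vectors $X_i-u$ are then linearly dependent, which has probability zero. ∎

Theorem 1 is therefore the case $d=2n-2$ of the following extension of Wendel's formula.

**Theorem 7.** *Let $d,m\ge1$, and let $X_1,\dots,X_m\in\mathbb R^d$ be independent with density proportional to $(1+|x|^2)^{-(d+2)/2}$. If $u\in\mathbb R^d$ has length $t=\tan\theta$, then*
$$\mathbb P\big(u\in\operatorname{conv}(X_1,\dots,X_m)\big)=\mathbb P(K\ge d+2J),$$
*where $K\sim\mathrm{Bin}(m-1,\frac12)$ and $J\sim\mathrm{NB}(\frac{d+1}2,q)$ are independent.*

## 4. Proof of Theorem 7

### 4.1 Two distributional identities

**Lemma 8.** *Let $k\ge2$, and let $r\in\mathbb R^k$ have independent $\chi_2$ entries. Let $W$ be independent of $r$ and uniform on $\{w\in S^{k-1}:w>0\}$. Then $A=r\cdot W$ and $B=|r-AW|$ are independent, with laws $\chi_{k+1}$ and $\chi_{k-1}$ respectively.*

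*Proof.* We have $\mathbb E\chi_k^j=2^{j/2}\,\Gamma(\frac{k+j}2)/\Gamma(\frac k2)$. The duplication formula gives, for all $k\ge1$ and $j\ge0$,
$$\mathbb E\chi_k^j\;\mathbb E\chi_{k+1}^j=\frac{\Gamma(k+j)}{\Gamma(k)}.\tag{1}$$
The case $k=1$ shows that the product of independent $\chi_1$ and $\chi_2$ variables has moments $j!$. It is therefore a standard exponential variable.

Take $R\sim\chi_k$ independent of $(r,W)$. The vector $RW$ has independent $\chi_1$ entries, so $RA=r\cdot RW$ is a sum of $k$ independent standard exponentials. Its $j$th moment is $\Gamma(k+j)/\Gamma(k)$. Since $R$ and $A$ are independent, (1) gives $\mathbb EA^j=\mathbb E\chi_{k+1}^j$.

The density of $r$ on the positive orthant is $r_1\cdots r_k\,e^{-|r|^2/2}$. Hence $|r|\sim\chi_{2k}$, and $|r|$ is independent of $r/|r|$. So $|r|$ is independent of $D=A/|r|\in[0,1]$, and
$$\mathbb ED^j=\mathbb E\chi_{k+1}^j\big/\mathbb E\chi_{2k}^j .$$

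Now let $A'\sim\chi_{k+1}$ and $B'\sim\chi_{k-1}$ be independent. The length $R'=\sqrt{A'^2+B'^2}$ has law $\chi_{2k}$ and is independent of $D'=A'/R'$. Thus the bounded variables $D$ and $D'$ have the same moments, and hence the same law. It follows that $(A,B)=|r|\,(D,\sqrt{1-D^2})$ has the law of $(A',B')$. ∎

For nonzero $y\in\mathbb R^k$, let $\beta(y)$ be the probability that a standard Gaussian vector in the hyperplane $y^\perp$ has all $k$ coordinates positive.

**Lemma 9.** *Let $k\ge2$ and $y=\gamma-tr$, where $\gamma\sim N(0,I_k)$ is independent of the vector $r$ of Lemma 8. For every measurable $f\ge0$,*
$$\mathbb E\big[\beta(y)f(|y|)\big]=(c/2)^k\;\mathbb Ef(\chi_k/c).$$

*Proof.* The density of $y$ at a point $z$, relative to standard Gaussian measure, is $\mathbb E_r\exp(-t\,r\cdot z-t^2|r|^2/2)$.

Let $(U,W)$ be a uniformly random orthonormal pair in $\mathbb R^k$, and let $R\sim\chi_k$. Take $(U,W)$, $R$ and $r$ independent. Then $RU$ is standard Gaussian and $\beta(RU)=\mathbb P(W>0\mid U)$. Since $\mathbb P(W>0)=2^{-k}$,
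$$\mathbb E\big[\beta(y)f(|y|)\big]=2^{-k}\,\mathbb E\Big[f(R)\,e^{-tR\,r\cdot U-t^2|r|^2/2}\ \Big|\ W>0\Big].\tag{2}$$

Work conditionally on $W>0$, and define $A,B$ as in Lemma 8. Given $(W,r,R)$, the vector $U$ is uniform on the unit sphere of the $(k-1)$-dimensional space $W^\perp$. So $r\cdot U$ is distributed as $B$ times the first coordinate of an independent uniform point on $S^{k-2}$. By Lemma 8,
$$(r\cdot U,\ |r|^2)\ \overset{d}{=}\ (Z_1,\ |Z|^2+A^2),$$
where $Z\sim N(0,I_{k-1})$ and $A\sim\chi_{k+1}$ are independent of each other and of $R$.

The variable $|Z|^2+A^2$ is a sum of $2k$ independent squared standard normals, one of which is $Z_1^2$. Since $1+t^2=c^{-2}$, Gaussian integration gives
$$\mathbb E\big[e^{-tRZ_1-t^2(|Z|^2+A^2)/2}\,\big|\,R\big]=c^{2k}e^{s^2R^2/2}.$$
The density of $R$ is proportional to $R^{k-1}e^{-R^2/2}$, so a change of scale gives
$$\mathbb E\big[f(R)e^{s^2R^2/2}\big]=c^{-k}\,\mathbb Ef(R/c).$$
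Substituting these two identities in (2) proves the lemma. ∎

### 4.2 The Crofton formula

Let $C\subset\mathbb R^m$ be a polyhedral cone, let $\Pi_C$ be the nearest-point projection onto it, and let $h\sim N(0,I_m)$. The conic intrinsic volume $V_j(C)$ is the probability that $\Pi_Ch$ lies in the relative interior of a $j$-dimensional face of $C$. We use the following standard result [10, §6.5], [11].

> **Conic Crofton formula.** If $C$ is not a linear subspace and $L$ is a uniformly random subspace of codimension $\ell\in\{0,\dots,m-1\}$, then
> $$\mathbb P(C\cap L\ne\{0\})=2\big(V_{\ell+1}(C)+V_{\ell+3}(C)+\cdots\big).$$

The formula also holds for $C=\{0\}$, since both sides vanish.

If $m\le d$, both sides of Theorem 7 are zero. So assume $m\ge d+1$. Represent $X_i=g_i/r_i$ as in Section 3, and rotate so that $u=(t,0,\dots,0)$. Then $u\in P$ if and only if
$$\sum_i\lambda_i(g_i-r_iu)=0\quad\text{for some nonzero }\lambda\ge0 .$$

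The first coordinate of this equation is $y\cdot\lambda=0$, where $y_i=g_{i1}-tr_i$. The other coordinates say that $\lambda$ lies in the kernel $L$ of a $(d-1)\times m$ standard Gaussian matrix independent of $y$. This kernel is a uniformly random subspace of codimension $d-1$.

The cone $C_y=\{\lambda\ge0:y\cdot\lambda=0\}$ contains no line. Applying the Crofton formula conditionally on $y$ gives
$$\mathbb P(u\in P)=2\sum_{k=d+1,\,d+3,\,\dots}\mathbb E\,V_{k-1}(C_y).\tag{3}$$
Only terms with $k\le m$ contribute, since $\dim C_y\le m-1$.

### 4.3 The expected intrinsic volumes

**Lemma 10.** *For $2\le k\le m$,*
$$\mathbb E\,V_{k-1}(C_y)=2^{-m}\sum_{j\ge0}\binom m{k+2j}\binom{k/2+j}{j}c^ks^{2j}.$$

*Proof.* Almost surely all $y_i$ are nonzero. The relative interiors of the nonzero faces of $C_y$ are then the nonempty sets among
$$F_S=\{\lambda\in C_y:\operatorname{supp}\lambda=S\},\qquad S\ne\emptyset,$$
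and such a set has dimension $|S|-1$.

By the Karush–Kuhn–Tucker conditions, a point $\lambda\in C_y$ equals $\Pi_{C_y}h$ if and only if there is $\mu\in\mathbb R$ with $\lambda_i=(h_i-\mu y_i)_+$ for all $i$. If $\lambda$ has support $S$, then $h_S=\lambda_S+\mu y_S$ is an orthogonal decomposition. Therefore $\Pi_{C_y}h\in F_S$ if and only if both of the following hold:

1. The orthogonal projection of $h_S$ onto $y_S^\perp$ has all coordinates positive.
2. For all $i\notin S$ we have $h_i\le\mu y_i$, where $\mu=\xi/|y_S|$ and $\xi=h_S\cdot y_S/|y_S|$.

Given $y_S$, the variable $\xi$ is standard normal and independent of the projection in condition 1. The pairs $(h_i,y_i)$ with $i\notin S$ are independent of each other and of $(h_S,y_S)$. Put $Q(\mu)=\mathbb P(h_1\le\mu y_1)$ for deterministic $\mu$. By exchangeability, for any $S$ of size $k$,
$$\mathbb E\,V_{k-1}(C_y)=\binom mk\,\mathbb E\Big[\beta(y_S)\,Q\big(\xi/|y_S|\big)^{m-k}\Big].\tag{4}$$

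To compute $Q$, let $N$ be standard normal and independent of $r_1$. Since $\mathbb P(r_1>x)=e^{-x^2/2}$ for $x\ge 0$, we have for $b>0$
$$\mathbb P(N\le br_1)=\tfrac12+\mathbb E\big[1_{N>0}\,e^{-N^2/(2b^2)}\big]=\frac12\Big(1+\frac b{\sqrt{1+b^2}}\Big).$$
By symmetry, the last expression is valid for all real $b$. Now $h_1-\mu y_1$ has the law of $\sqrt{1+\mu^2}\,N+\mu tr_1$. Taking $b=-\mu t/\sqrt{1+\mu^2}$ gives
$$Q(\mu)=\frac12\Big(1-\frac{s\mu}{\sqrt{c^2+\mu^2}}\Big).$$

Apply Lemma 9 to (4) with $f(x)=\mathbb E_\xi\, Q(\xi/x)^{m-k}$. For independent $\xi$ and $\chi_k$,
$$Q(c\xi/\chi_k)=\tfrac12(1-sH),\qquad H=\frac{\xi}{\sqrt{\xi^2+\chi_k^2}} .$$
Hence
$$\mathbb E\,V_{k-1}(C_y)=2^{-m}\binom mk c^k\,\mathbb E(1-sH)^{m-k}.$$

The variable $H$ is symmetric and $H^2\sim\mathrm{Beta}(\frac12,\frac k2)$. Its odd moments vanish, and $\mathbb EH^{2j}=(\frac12)_j/(\frac{k+1}2)_j$. Expand the power. The identities $(2j)!=4^j(\frac12)_j\,j!$ and $(k+1)_{2j}=4^j(\frac{k+1}2)_j(\frac k2+1)_j$ give
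$$\binom mk\binom{m-k}{2j}\frac{(\frac12)_j}{(\frac{k+1}2)_j}=\binom m{k+2j}\frac{(\frac k2+1)_j}{j!}=\binom m{k+2j}\binom{k/2+j}j .$$
This proves the lemma. ∎

### 4.4 Summation

Let $\nu=(d+1)/2$. Insert Lemma 10 in (3), and group the terms according to the value $k+2j=d+1+2\ell$. This gives
$$\mathbb P(u\in P)=\sum_{\ell\ge0}2^{1-m}\binom m{d+1+2\ell}\,\sigma_\ell,\qquad \sigma_\ell=\sum_{j=0}^{\ell}\binom{\nu+\ell}{j}q^{\nu+\ell-j}(1-q)^j .$$

We have $\sigma_0=q^\nu=\mathbb P(J=0)$. For $\ell\ge1$, Pascal's rule gives
$$\sigma_\ell=q\,\sigma_{\ell-1}+\binom{\nu+\ell-1}{\ell}q^\nu(1-q)^\ell+(1-q)\,\sigma_{\ell-1}=\sigma_{\ell-1}+\mathbb P(J=\ell).$$
So $\sigma_\ell=\mathbb P(J\le\ell)$. Pascal's rule also gives
$$2^{1-m}\binom m{d+1+2\ell}=\mathbb P\big(K\in\{d+2\ell,\ d+2\ell+1\}\big).$$
Summing over $\ell$ yields $\mathbb P(K\ge d+2J)$. This proves Theorem 7, and with it Theorem 1. ∎

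**Consistency checks** (not used in the proofs).

* At $u=0$ we have $J=0$, and Theorem 7 is Wendel's formula.
* For $d=1$ it gives $1-(\frac{1+s}2)^m-(\frac{1-s}2)^m$. This is the probability of having sample points on both sides of $u$.
* For $m=d+1$ it gives $2^{-d}(1+|u|^2)^{-(d+1)/2}$. Averaging over $u$ distributed as $X_1$ and multiplying by $d+2$ gives $4(2d+3)/\binom{2d+4}{d+2}$. This is the known probability that the convex hull of $d+2$ such points is a simplex [12].

## 5. Consequences of the formula

In this section $d=2n-2$ and $\nu=n-\frac12$.

### Proof of Theorem 2

Let $T_k$ be the time of the $k$th head in a sequence of fair coin tosses independent of $J$, with $T_0=0$. Theorem 1 says that $\mathbb P(M\le m)=\mathbb P(T_{d+2J}\le m-1)$. Thus
$$M\overset d=1+T_{d+2J}.\tag{5}$$

We have $\mathbb ET_k=\operatorname{Var}T_k=2k$, $\mathbb EJ=\nu s^2/q$ and $\operatorname{Var}J=\nu s^2/q^2$. Therefore
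$$\mathbb EM=1+2d+4\,\mathbb EJ,\qquad \operatorname{Var}M=2d+4\,\mathbb EJ+16\operatorname{Var}J,$$
which simplify to the stated values.

Next, $\mathbb Ez^{T_k}=(z/(2-z))^k$ and $\mathbb Ew^J=(q/(1-s^2w))^\nu$. So for $0<z<2/(1+s)$,
$$\mathbb Ez^M=(2-z)F(z)^{\nu},\tag{6}$$
where
$$F(z)=\frac q{(2/z-1)^2-s^2}=\frac{(1+s)z}{2-(1-s)z}\cdot\frac{(1-s)z}{2-(1+s)z}.$$
Thus $F$ is the generating function of a sum $Y$ of two independent geometric variables on $\{1,2,\dots\}$, with success probabilities $p_\pm=(1\pm s)/2$.

The factor $(2-z)F(z)^{1/2}$ is the generating function of $M_0=1+T_{2J_0}$, where $J_0\sim\mathrm{NB}(\frac12,q)$. Hence
$$M\overset d=M_0+Y_1+\dots+Y_{n-1},$$
with independent summands and $Y_i\overset d=Y$. Direct calculation gives
$$\mathbb E(qY)=4,\qquad \operatorname{Var}(qY)=4(1+3s^2)\ge4,\qquad \mathbb E(qM_0)=2-q .$$

Since $q\le4p_\pm$, the third moment of $qY$ is bounded by an absolute constant. By the Berry–Esseen theorem, the distribution function of the standardized sum $\sum_{i<n}qY_i$ is within $O(n^{-1/2})$ of $\Phi$, uniformly in $\theta$. Conditioning on $M_0$ gives
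$$p=\mathbb E\,\Phi\!\left(\frac{mq-4n+(4-qM_0)}{2\sqrt{(n-1)(1+3s^2)}}\right)+O(n^{-1/2}).$$
The function $\Phi$ is Lipschitz and $\mathbb E|4-qM_0|\le6$, so removing the term $4-qM_0$ costs $O(n^{-1/2})$. Replacing $n-1$ by $n$ costs $O(1/n)$, because $x\Phi'(x)$ is bounded. All the implied constants are absolute. ∎

### Proof of Theorem 3

For $\tau\in\mathbb R$, set
$$\omega(\tau)=\sqrt{s^2+qe^\tau},\qquad \Lambda(\tau)=\log\frac{1+\omega(\tau)}2 .$$
The map $\tau\mapsto z=e^{-\Lambda(\tau)}$ is a decreasing bijection from $\mathbb R$ onto $(0,2/(1+s))$. It sends $0$ to $1$, and $F(z)=e^{-\tau}$. Markov's inequality, (6) and the inequality $2-z\le1/z$ give
$$1-p\le e^{m\Lambda(\tau)-\nu\tau}\quad(\tau\le0),\qquad\qquad p\le e^{(m+1)\Lambda(\tau)-\nu\tau}\quad(\tau\ge0).\tag{7}$$

**(a)** Differentiation gives
$$\Lambda'=\frac{\omega^2-s^2}{2\omega(1+\omega)},\qquad \Lambda''=\Big(1-\frac{s^4}{\omega^4}\Big)\frac{\omega}{4(1+\omega)^2}+\Big(1-\frac{s^2}{\omega^2}\Big)\frac{s^2}{2(1+\omega)^2}.$$
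In particular $\Lambda(0)=0$ and $\Lambda'(0)=q/4$. For $\tau\le0$ we have $s<\omega\le1$ and $(1+\omega)^2\ge4\omega$. Therefore
$$\Lambda''\le\frac{q(1+s^2)}{16}+\frac{qs}8\le\frac{q(1+3s)}{16}.$$
So the first exponent in (7) is at most
$$\frac{(mq-4\nu)\,\tau}4+\frac{mq(1+3s)\,\tau^2}{32}.$$
Choosing $\tau=-4(mq-4\nu)/(mq(1+3s))\le0$ proves (a).

**(b)** We have $\Lambda\le(\omega-1)/2\le(\omega^2-1)/4=q(e^\tau-1)/4$. Put $\mu=(m+1)q/4\le\nu$ and $\varepsilon=1-\mu/\nu$. With $\tau=\log(\nu/\mu)\ge 0$, the second exponent in (7) is at most
$$\nu\big(\varepsilon+\log(1-\varepsilon)\big)\le-\frac{\nu\varepsilon^2}2=-\frac{(4\nu-4\mu)^2}{32\nu}.$$
Since $\nu<n$, this proves (b).

**(c)** By (6), $\frac1n\log\mathbb Ee^{\eta M}\to\log F(e^\eta)$ when $e^\eta<2/(1+s)$. For other $\eta$ the expectation is infinite. The limit is the cumulant generating function of $Y$. It is smooth on its open domain, which contains $0$, and it diverges at the endpoint of that domain.

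By the Gärtner–Ellis theorem, $M/n$ satisfies a large deviation principle with rate
$$I_Y(b)=\sup_\eta\{b\eta-\log \mathbb Ee^{\eta Y}\}=\sup_\tau\{\tau-b\Lambda(\tau)\}.$$
This function is convex, is finite and continuous on $(2,\infty)$, and vanishes at $4/q$. Since $m/n\to1/x>2$, the relevant tail of $M$ has exponent, per measurement,
$$xI_Y(1/x)=\sup_\tau\{x\tau-\Lambda(\tau)\}.$$
The function $\Lambda$ is convex, and the equation $\Lambda'(\tau)=x$ reads $(1-2x)\omega^2-2x\omega-s^2=0$. Its positive root is the stated $\omega$. Substituting $e^\tau=(\omega^2-s^2)/q$ gives $I(x)$. ∎

### Proof of Corollary 4

**(a)** The function $\cos^2\theta$ is strictly convex on $[\pi/4,\pi/2]$ and equals $\alpha=1-2\theta/\pi$ at both endpoints. So $q<\alpha$ in the interior. For such $\theta$, take $m=\lfloor\delta n\rfloor$ with $4/\alpha<\delta<4/q$. As $n\to\infty$, the right side of (GS) tends to $1$, while $p\to0$ by Theorem 3(b).

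At $\theta=\pi/4$, take $m=8n+\lceil2b\sqrt n\rceil$ with $b>0$ fixed. The failure bound in (GS) tends to $e^{-b^2/16}$. By Theorem 2, the true failure probability tends to $\Phi(-b/\sqrt{10})$. This equals $e^{-b^2/20+o(b^2)}$ as $b\to\infty$, so it exceeds the bound for large $b$.

In the numerical example, the exponent in (GS) is $(2000/3)^2/28000>15.8$. The exponent in Theorem 3(b) is $497.75^2/32000>7.7$.

**(b)** For a uniform anchor, $\mathbb P(q>x)=(1-x)^{n-1}$ on $[0,1]$. So $nq$ converges in law to a standard exponential variable $E$, and $mq/n$ converges in law to $\kappa E$. The estimate in Theorem 2 is uniform in $\theta$. Hence the success probability tends to $\mathbb P(\kappa E>4)=e^{-4/\kappa}$. ∎

## 6. Proof of Theorem 5

We use Gordon's comparison inequality [13], in the following form taken from [14].

> Let $G\in\mathbb R^{m\times d}$, $\gamma\in\mathbb R^m$ and $h\in\mathbb R^d$ have independent standard normal entries. Let $\mathcal S\subset S^{d-1}$ and $\mathcal T\subset S^{m-1}$ be compact, and let $\psi$ be continuous on $\mathcal T$. For every real $b$,
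> $$\mathbb P\Big(\min_{w\in \mathcal S}\max_{\lambda\in \mathcal T}\{\lambda\cdot Gw+\psi(\lambda)\}<b\Big)\le2\,\mathbb P\Big(\min_{w\in \mathcal S}\max_{\lambda\in \mathcal T}\{\gamma\cdot\lambda+h\cdot w+\psi(\lambda)\}\le b\Big).$$

Suppose PhaseMax fails for some anchor at angle at most $\theta$. By the first assertion of Lemma 6, which is deterministic, some $u$ with $|u|\le t$ lies outside $\operatorname{int}P$. Hence there is a unit vector $w$ with $X_i\cdot w\le t$ for all $i$. Equivalently, $Gw-tr\le0$, where $G$ has rows $g_i$ and $r=(r_1,\dots,r_m)$.

Condition on $r$. Apply the inequality with $\mathcal S=S^{d-1}$, with $\mathcal T$ the set of nonnegative unit vectors, and with $\psi(\lambda)=-t\,r\cdot\lambda$. Let $b\downarrow0$ and average over $r$. With $y=\gamma-tr$, we obtain for every $\eta\in[0,1)$
$$\mathbb P(\text{some anchor fails})\le2\,\mathbb P(|y_+|\le|h|)\le2(1-\eta)^{-(n-1)}\Big(\mathbb Ee^{-\eta(y_1)_+^2/2}\Big)^m.\tag{8}$$
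The second step is Markov's inequality applied to $e^{\eta(|h|^2-|y_+|^2)/2}$.

To evaluate the last expectation, put $\kappa=\sqrt{1+\eta}$ and
$$\mathcal E(v,r)=\exp\!\big(-\tfrac12(\kappa^2v^2+2tvr+c^{-2}r^2)\big).$$
Let $I_v$ and $I_r$ be the integrals of $v\,\mathcal E$ and $r\,\mathcal E$ over the quadrant $v,r>0$. Integrating the two partial derivatives of $\mathcal E$ over the quadrant gives
$$c^{-2}I_r+tI_v=\sqrt{\pi/2}\,/\kappa,\qquad \kappa^2I_v+tI_r=c\sqrt{\pi/2}.$$
Solving for $I_r$, we find
$$\mathbb E\big[1_{y_1>0}\,e^{-\eta y_1^2/2}\big]=\frac{I_r}{\sqrt{2\pi}}=\frac q{2(\kappa+s)}.$$
Subtract this from its value at $\eta=0$. Using $\kappa+s\le\kappa(1+s)$, we get
$$1-\mathbb Ee^{-\eta(y_1)_+^2/2}=\frac{1-s}2\cdot\frac{\kappa-1}{\kappa+s}\ \ge\ \frac\rho2\Big(1-\frac1\kappa\Big)\ \ge\ \frac\rho4\Big(1-\frac1{\kappa^2}\Big)=\frac{\rho\,\eta}{4(1+\eta)}.$$

Put $\mu=\rho m/4\ge n$. The right side of (8) is then at most
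$$2\exp\!\Big(\frac{n\eta}{1-\eta}-\frac{\mu\eta}{1+\eta}\Big).$$
Choose $\eta=(\sqrt\mu-\sqrt n)/(\sqrt\mu+\sqrt n)$. The exponent becomes
$$-\tfrac12(\sqrt\mu-\sqrt n)^2=-\tfrac18\big(\sqrt{\rho m}-2\sqrt n\big)^2 .$$
This proves Theorem 5. ∎
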